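\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\car}{\mathrm{car}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Moments of $L$-functions of twisted exponential sums\\ over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twisted exponential sums of a nondegenerate Laurent polynomial in $n$ variables with Newton polytope $d\Delta$ have an $L$-function of degree $\mu=n!\,\mathrm{vol}(d\Delta)$. We vary the interior coefficients and let $d$ tend to infinity. For every $n$, every finite field of odd characteristic and every real $\kappa>0$, we prove that the $2\kappa$-th moment of these $L$-functions on the critical circle has the order of magnitude $\mu^{\kappa^2}$ predicted by random matrix theory. We also obtain an asymptotic formula for the even moments at any distance from the circle that is large compared with $1/\mu$. The main step shows that the Euler factors behave independently up to total degree $\epsilon\mu$. It rests on the monodromy of the $\ell$-adic GKZ hypergeometric sheaf along linear subspaces.
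\end{abstract}

\section*{Introduction}

Fix a finite field $k=\F_q$ of characteristic $p$, a nontrivial additive character $\psi$ of $k$, a prime $\ell\neq p$, and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $\T^n$ be the split torus over $k$ of dimension $n\geq1$, and let $\chi$ be a character of $\T^n(k)$. For a Laurent polynomial $F\in k[t_1^{\pm1},\ldots,t_n^{\pm1}]$ and a closed point $x$ of $\T^n$, put
$$\chi(x)=\chi(\mathrm N_{k(x)/k}\,x),\qquad \xi_x=\chi(x)\,\psi(\Tr_{k(x)/k}F(x)).$$
The normalized twisted exponential sum over $\F_{q^j}$ is
\begin{equation}\label{S}
S(j)=q^{-nj/2}\sum_{\deg x\mid j}\deg x\cdot\xi_x^{\,j/\deg x}.
\end{equation}
Let $\cL_F=\mathcal K_\chi\otimes F^*\cL_\psi$ be the corresponding product of a Kummer sheaf and an Artin--Schreier sheaf. Cohomology is always taken over $\bar k$.

By the Newton polytope of $F$ we mean the convex hull of the origin and the exponents of $F$. We call $F$ \emph{nondegenerate} if, for each face not containing the origin, the part of $F$ supported on that face has no critical point in $\T^n_{\bar k}$. The following is \cite[Proposition 0.1]{Fu1}; see also \cite{AS,DL}.

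\begin{theorem}[Adolphson--Sperber, Denef--Loeser, Fu]\label{known}
Let $F$ be a nondegenerate Laurent polynomial over $\bar k$ whose Newton polytope has dimension $n$. Then $H^i_c(\T^n,\cL_F)=0$ for $i\neq n$, and the dimension of $H^n_c(\T^n,\cL_F)$ is $n!$ times the volume of the polytope.
\end{theorem}

From now on, $\Delta\subset\mathbb R^n$ is an $n$-dimensional lattice polytope containing the origin, $f$ is any nondegenerate Laurent polynomial over $k$ with Newton polytope $d\Delta$, and
$$\mu=n!\,\mathrm{vol}(d\Delta).$$
Let $W$ be the $k$-span of the monomials with exponents in the interior of $d\Delta$. Every $F\in f+W$ is nondegenerate. We write $\E$ for the average over $f+W$, and set
$$P_F(z)=\det\big(1-q^{-n/2}z\,\mathrm{Frob}\mid H^n_c(\T^n,\cL_F)\big)=\prod_{i=1}^\mu(1-\alpha_iz).$$
We have $|\alpha_i|\leq1$ by \cite[3.3.1]{D}. The trace formula gives $\sum_i\alpha_i^j=(-1)^nS(j)$, that is,
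\begin{equation}\label{euler}
P_F(z)=\prod_x\Big(1-\xi_x(q^{-n/2}z)^{\deg x}\Big)^{(-1)^n}.
\end{equation}

The spaces $H^n_c(\T^n,\cL_F)$ are stalks of the $\ell$-adic GKZ hypergeometric sheaf, whose rank and weights are determined by Fu in \cite{Fu2}. Once the size of the $\alpha_i$ is known, one wants their distribution in the family. For $d$ fixed and $q\to\infty$, this is a question about monodromy groups; see \cite{KaS,K2}. The analogue of the situation over number fields is the opposite limit, in which $q$ is fixed and $d\to\infty$. There the conjectures of Keating--Snaith \cite{KS} and of Conrey--Farmer--Keating--Rubinstein--Snaith \cite{CFKRS} predict, for a family with unitary symmetry, that the $2\kappa$-th moment on the critical circle grows like $\mu^{\kappa^2}$.

For $n=1$ this limit has been much studied. Zeros of Artin--Schreier $L$-functions are treated by Entin \cite{En}, and moments by Florea--Jones--Lal\'in \cite{FJL}. Sawin \cite{Sa} reduces the moment conjecture for a closely related family to a vanishing hypothesis in cohomology. For quadratic $L$-functions, each integral moment is evaluated in \cite{BDPW,MPPR} when $q$ is large in terms of its order. In higher dimension, the closest published work I know is that of Howe \cite{Ho}, who finds the limiting distribution of symmetric functions of bounded degree in the Frobenius eigenvalues of smooth hypersurfaces. Moments on the critical circle involve symmetric functions of degree comparable to $\mu$.

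Our main result gives the predicted order of magnitude in every dimension, with no condition on the size of $q$. Denote by $d^\times z$ the Haar probability measure on the circle $|z|=1$.

\begin{theorem}\label{moments}
Suppose $p$ is odd and $d$ is sufficiently large.

(i) For every real $\kappa>0$, we have
$$\E\int|P_F(z)|^{2\kappa}\,d^\times z\asymp\mu^{\kappa^2}.$$

(ii) For real $\kappa_1,\ldots,\kappa_\nu>0$ and $z_1,\ldots,z_\nu$ on the unit circle, we have
$$\E\prod_{a}|P_F(z_a)|^{2\kappa_a}\ll\mu^{\kappa_1^2+\cdots+\kappa_\nu^2}\prod_{a<b}\min\big(\mu,|z_a-z_b|^{-1}\big)^{2\kappa_a\kappa_b}.$$
The implied constants and the threshold for $d$ depend only on $\Delta$ and the exponents. In particular they do not depend on $k$, $\psi$, $\chi$ or $f$.
\end{theorem}

By the uniformity in $f$, the same estimates hold for the average over all nondegenerate Laurent polynomials with Newton polytope $d\Delta$. Just inside the circle we have an asymptotic formula.

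\begin{theorem}\label{asymp}
Suppose $p$ is odd, and let $\kappa$ be a positive integer. Put
$$A(\rho)=\int\prod_x\Big(\frac1p\sum_{\zeta^p=1}\big|1-\zeta\chi(x)(q^{-n/2}\rho z)^{\deg x}\big|^{2\kappa(-1)^n}\Big)d^\times z.$$
Then $A(\rho)\asymp(1-\rho)^{-\kappa^2}$ for $0<\rho<1$. For large $d$ and $0<\rho\leq1-1/\mu$, we have
$$\E\int|P_F(\rho z)|^{2\kappa}\,d^\times z=A(\rho)+O\big(\mu^{\kappa^2}\rho^{c\mu}+q^{-cd}\big),$$
where $c>0$ and the implied constants depend only on $\Delta$ and $\kappa$. Hence the left side is asymptotic to $A(\rho)$ whenever $\mu(1-\rho)\to\infty$.
\end{theorem}

We do not determine the leading constant on the circle itself, so the full moment conjecture for these families is not proved here.

Both theorems come from a comparison with a random Euler product. Let $\zeta_x$ be independent, uniformly distributed $p$-th roots of unity, and put $\tilde\xi_x=\chi(x)\zeta_x$. A tilde over an expression means that each $\xi_x$ is replaced by $\tilde\xi_x$, and $\tE$ is the expectation in the $\zeta_x$. A \emph{form of length $J$} is an expression
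$$\Lambda=\sum_{j\leq J}\frac{a_jS(j)+b_j\overline{S(j)}}{j}$$
with constant coefficients satisfying $|a_j|,|b_j|\leq1$.

\begin{theorem}\label{master}
There are $\epsilon,c>0$ and $d_0$, depending only on $\Delta$, with the following property. Let $p$ be arbitrary, let $d\geq d_0$, and let $\Lambda_1,\ldots,\Lambda_m$ be forms whose lengths have sum at most $\epsilon\mu$. Then
$$\big|\E(\Lambda_1\cdots\Lambda_m)-\tE(\tilde\Lambda_1\cdots\tilde\Lambda_m)\big|\leq q^{-cd}\,(md^{-c})^m.$$
\end{theorem}

For the moments it is essential that $m$ may be as large as a constant times $\mu$. The case of bounded $m$ describes the zeros on the scale of their mean spacing.

\begin{corollary}
Suppose $p$ is odd and the origin is interior to $\Delta$, so that $\alpha_a=\exp(2\pi i\theta_a)$ with $\theta_a$ real by \cite{Fu1}. Let $\phi$ be a real Schwartz function with $\hat\phi$ supported in $[-\epsilon/m,\epsilon/m]$. As $d\to\infty$, the $m$-th moment of
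$$\sum_{a=1}^\mu\sum_{l\in\mathbb Z}\phi\big(\mu(\theta_a+l)\big)-\hat\phi(0)$$
tends to that of a centered Gaussian variable of variance $\int|u||\hat\phi(u)|^2du$.
\end{corollary}

\begin{proof}
By Poisson summation, the displayed quantity equals $(-1)^n\frac2\mu\re\sum_{j\geq1}\hat\phi(j/\mu)S(j)$. This is a bounded multiple of a form of length at most $\epsilon\mu/m$, so we may replace $S$ by $\tilde S$. We obtain a sum of independent variables indexed by $x$, each of size $O(1/\mu)$. Its mean is $O(1/\mu)$, and its variance tends to the stated integral. Its higher cumulants therefore tend to $0$.
\end{proof}

These are the limits found for Haar unitary matrices by Hughes and Rudnick \cite{HR}. All our results also hold, with the same proofs, for untwisted sums over $\A^n$. In that case $f$ has degree $d$ prime to $p$ and smooth leading form, $W$ consists of the polynomials of degree less than $d$, and $\mu=(d-1)^n$; Theorem \ref{known} is replaced by \cite[3.7]{D}.

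Let us describe the difficulty in Theorem \ref{master}. The $\xi_x$ are exactly independent only up to total degree about $d$, whereas $\mu$ is about $d^n$. Longer relations are supported on subvarieties of small degree, which we call flats. When $n\geq3$, the relations on a hypersurface can far outnumber the diagonal terms, so counting them is not enough. We show that the part of the sum over a flat that can compete with the whole sum is given by the coinvariants of the GKZ sheaf along a linear subspace. There are few such eigenvalues. Tur\'an's power sum theorem therefore detects them over extensions of $k$ so small that pairwise independence still holds. This shows that they occur very rarely.

Flats are the finite degree closures of Nie and Wang \cite{NW}. The combination of specialization with the weak Lefschetz theorem in Lemma \ref{betti} is the method of Wan and Zhang \cite{WZ}, which builds on work of Katz. The passage from mean values to moments follows Soundararajan \cite{So} and Harper \cite{Ha}, with truncated exponentials as in \cite{RS,HS}.

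In \S1 we count flats, and in \S2 we study their cohomology. In \S3 we bound the probability that a flat carries large eigenvalues. Theorem \ref{master} is proved in \S4, and Theorems \ref{moments} and \ref{asymp} in \S5.

\section{Flats in the torus}

Let $\cP_m$ be the space of polynomials in $k[t_1,\ldots,t_n]$ of degree at most $m$. For a set $Z$ of closed points of $\T^n$, let $I_m(Z)\subset\cP_m$ be the subspace vanishing on $Z$, and let $h_Z(m)$ be its codimension. The same number is obtained over $\bar k$ from the geometric points of $Z$. For finite $Z$, put $\deg Z=\sum_{x\in Z}\deg x$.

Fix an integer $e\geq1$. The \emph{rank} of $Z$ is $r(Z)=h_Z(e)$, and its \emph{span} $\langle Z\rangle$ is the zero set of $I_e(Z)$ in $\T^n$. A \emph{flat} is a set equal to its span; we also regard it as a reduced closed subscheme. There are finitely many flats. They include $\emptyset$ and $\T^n$, and they are closed under intersection. The rank is subadditive on unions and strictly increasing on flats, and $r(\langle Z\rangle)=r(Z)$.

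\begin{lemma}\label{hilbert}
(i) We have $h_Z(se)\leq s^nr(Z)$ for every integer $s\geq1$.

(ii) Let $Y\neq\emptyset,\T^n$ be a flat of dimension $\delta$ and rank $r$. Then $r\geq\binom{e+\delta}{\delta}$, and $Y$ lies on a hypersurface of degree at most $\min(e,(n!r)^{1/n})$. For $Q=q^j$, we have
$$\#Y(\F_Q)\leq\min\big(eQ^{n-1},\ (1+nQ/e)^nr\big).$$
\end{lemma}

\begin{proof}
(i) Fix a monomial order refining the degree. Call a monomial standard if it is not the leading monomial of a polynomial vanishing on $Z$. Divisors of standard monomials are standard, and $h_Z(m)$ counts the standard monomials of degree at most $m$. Dividing all exponents by $s$ and rounding down maps those of degree at most $se$ to those of degree at most $e$. The fibers have at most $s^n$ elements.

(ii) Some $\delta$ coordinates are algebraically independent on a component of $Y$, which gives the first bound. If $a$ is least with $\dim\cP_a>r$, then $a\leq e$, $I_a(Y)\neq0$ and $a^n\leq n!r$. A hypersurface of degree $a$ has at most $aQ^{n-1}$ points over $\F_Q$. Finally, every function on $\F_Q^n$ is a polynomial of degree at most $nQ$. So $\#Y(\F_Q)\leq h_Y(nQ)$, and we apply (i).
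\end{proof}

\begin{lemma}\label{relation}
Let $\sigma\geq1$ and $D\geq e+\sigma(e+1)$ be integers. Let $V$ be a flat, and let $Z$ be a nonempty finite set of closed points outside $V$. Suppose there are $c_x\in k(x)^*$ such that
$$\sum_{x\in Z}\Tr_{k(x)/k}(c_xg(x))=0\quad\hbox{for all }g\in I_D(V).$$
Then $e<r(Z)\leq\deg Z/\sigma$.
\end{lemma}

\begin{proof}
Work over $\bar k$, and regard $Z$ as a set of $\deg Z$ points. Some $h\in I_e(V)\otimes\bar k$ is nonzero at all of them. Applying the hypothesis to multiples of $h$, we see that no polynomial of degree at most $\sigma(e+1)$ is nonzero at exactly one point of $Z$.

Call a set independent if its rank equals its cardinality. Any set of at most $e+1$ points is independent, and $Z$ is not. Hence $r(Z)>e$.

Put $Z_0=Z$. Inductively, let $B_i$ be a maximal independent subset of $Z_{i-1}$, and put $Z_i=Z_{i-1}\setminus B_i$. If $\deg Z<\sigma r(Z)$, then $\#B_i<r(Z)$ for some $i\leq\sigma$. So there is a polynomial $g_0$ of degree at most $e$ which vanishes on $Z_{i-1}$ but not at some $y\in Z$.

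Let $l<i$ and $b\in B_l\setminus\{y\}$. Choose $u_b$ of degree at most $e$ whose restriction to $B_l$ is the characteristic function of $b$, and choose $v_b$ of degree one with $v_b(b)=1$ and $v_b(y)=0$. Then $g_l=1-\sum_bu_bv_b$ vanishes on $B_l\setminus\{y\}$ but not at $y$. The product $g_0g_1\cdots g_{i-1}$ is nonzero at $y$ and at no other point of $Z$, a contradiction.
\end{proof}

Call a flat \emph{principal} if it is the span of one closed point. A sequence $V_1,\ldots,V_l$ of principal flats is \emph{admissible} if $V_i\not\subset\langle V_1\cup\cdots\cup V_{i-1}\rangle$ for every $i$.

\begin{lemma}\label{count}
There is a constant $C_1\geq1$, depending only on $n$, such that for every $r$ each of the following numbers is at most $q^{C_1r}$:

(i) the number of admissible sequences whose union has rank at most $r$;

(ii) the number of nonempty chains of flats of rank at most $r$.
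\end{lemma}

\begin{proof}
We first count the principal flats $\langle x\rangle$ of rank $s$. Let $B$ be the set of standard monomials for $x$ of degree at most $e$. It has $s$ elements and is closed under taking divisors. We can recover $B$ by recording, for each $b\in B$ in increasing order, which of the $t_ib$ lie in $B$. So there are at most $2^{ns}$ possibilities for $B$.

Consider the monomials $u\notin B$ of degree at most $e$ which are minimal for divisibility. There are at most $ns$ of them, and they have degree at most $s$. Each is the leading monomial of some $h_u\in I_e(x)$ with $h_u-u$ in the span of $B$. By the division algorithm, the $h_u$ cut out $\langle x\rangle$.

Put $X_0=\T^n$. As long as some $h_u$ does not vanish identically on $X_i$, let $X_{i+1}$ be an irreducible component over $k$ of $X_i\cap\{h_u=0\}$ containing $x$. After at most $n$ steps we have $x\in X_i\subset\langle x\rangle$, and so $\langle x\rangle=\langle X_i\rangle$. Given $B$, each polynomial used has at most $nsq^s$ possibilities. Given the polynomials, B\'ezout's inequality leaves at most $s^n$ possibilities for $X_i$. Thus there are at most $q^{O_n(s)}$ principal flats of rank $s$.

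Now let $V_i=\langle x_i\rangle$ be an admissible sequence as in (i), and put $Y_i=\langle V_1\cup\cdots\cup V_i\rangle$. Choose $h\in I_e(Y_{i-1})$ with $h(x_i)\neq0$. The space $h\cP_e$ vanishes on $Y_{i-1}$, and its image in $k(x_i)$ has dimension $r(V_i)$. So $h_{Y_i}(2e)\geq h_{Y_{i-1}}(2e)+r(V_i)$, and Lemma \ref{hilbert} gives
$$\sum_ir(V_i)\leq2^nr.$$
Summing over the possible sequences of ranks proves (i).

Every chain can be refined to a saturated chain which starts at $\emptyset$ and has the same largest member. Such a chain has at most $r+1$ members, and it is the chain $(Y_i)$ of an admissible sequence. This proves (ii).
\end{proof}

For a function $\Theta$ on the flats contained in a given flat, define its M\"obius transform $\Theta^\circ$ by $\Theta(Y)=\sum_{V\subset Y}\Theta^\circ(V)$. The M\"obius function is an alternating count of chains (\cite{R}), so Lemma \ref{count} gives
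\begin{equation}\label{mobius}
|\Theta^\circ(Y)|\leq q^{C_1r(Y)}\max_{V\subset Y}|\Theta(V)|.
\end{equation}

We now fix the parameters for \S\S2--4. There $C$ and $c$ denote positive constants depending only on $\Delta$, and $d$ is large in terms of $\Delta$. Put
$$\beta=\frac1{8n(n+1)},\qquad K=\Big\lceil\frac{4C_1+5}{\beta}\Big\rceil,\qquad\sigma=2K+3.$$
Choose $w\in\mathbb Z^n$ and an integer $D\asymp d$ with $t^w\cP_D\subset W$. Let $e$ be the largest integer with $e+\sigma(e+1)\leq D$. Then $e\asymp d$, so we can fix $0<\epsilon<1$ with $\epsilon\mu\leq\dim\cP_e$.

The family $f+W$ is a union of cosets of $t^w\cP_D$, and $f$ is arbitrary. It therefore suffices to prove Theorem \ref{master} for
$$F=f+t^wg,\qquad g\hbox{ uniformly distributed in }\cP_D.$$
In \S\S2--4, probabilities refer to this family. To \emph{condition on a flat $V$} means to fix $g$ modulo $I_D(V)$, or equivalently to fix $F|_V$.

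\section{The GKZ sheaf and the cohomology of flats}

We use three standard facts.

(A) Let $V$ be the zero set of functions $h_1,\ldots,h_s$ on a variety $U$, and let $\cL$ be a sheaf on $U$. Integration over $u\in\A^s$ gives
$$H^j_c(V,\cL)\cong H_c^{j+2s}\Big(U\times\A^s,\ \cL\otimes\big(\textstyle\sum u_ih_i\big)^*\cL_\psi\Big)(s).$$

(B) Let $V\subset\A^N_{\bar k}$ be locally closed of dimension at most $\delta$, and let $\cL$ be lisse on $V$. For $j>\delta$ and a general affine hyperplane $H$, we have
$$\dim H^j_c(V,\cL)\leq\dim H_c^{j-2}(V\cap H,\cL).$$
This is Deligne's weak Lefschetz theorem \cite[Corollary A.5]{K1}, applied to the Verdier dual of $\cL[\delta]$, which lies in ${}^pD^{\geq0}$. See also \cite{WZ}.

(C) Let $\pi$ be a smooth affine morphism of relative dimension $\nu$ to a smooth curve, and let $\cL$ be lisse on its source. Then $R^\nu\pi_!\cL$ has no nonzero section supported at a point. Indeed, $R\pi_!\cL[\nu+1]$ lies in ${}^pD^{\geq0}$ by \cite[4.1.2]{BBD}. In particular no stalk of $R^\nu\pi_!\cL$ has dimension greater than the generic rank.

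\begin{lemma}\label{betti}
Let $U=\A^a\times\T^b$ have coordinates $y_1,\ldots,y_\nu$, and let $D_1,\ldots,D_\nu\geq1$ be integers. Let $G$ be a polynomial over $\bar k$, and let $V\subset U_{\bar k}$ be the zero set of a family of polynomials. Suppose all these polynomials, including $G$, have degree at most $D_i$ in $y_i$ for each $i$. For any Kummer sheaf $\mathcal K$ on $\T^b$, we have
$$\sum_j\dim H^j_c(V,\mathcal K\otimes G^*\cL_\psi)\ll_\nu D_1\cdots D_\nu.$$
\end{lemma}

\begin{proof}
The set $V$ is cut out by $\nu+1$ general linear combinations of its equations. By (A), we may assume $V=U$, after adding variables of degree one. The groups with $j<\nu$ then vanish. For $j=\nu+i$, apply (B) $i$ times, and then apply (A) to the $i$ linear equations. This bounds the group by one of degree $\nu+i$ on $U\times\A^i$. So it suffices to treat the case $V=U$, $j=\nu$.

Choose $D_i'$ prime to $p$ with $\nu D_i<D_i'\leq\nu D_i+2$, and put $G_\tau=G+\tau\sum_iy_i^{D_i'}$. The variety $U$ is a disjoint union of $2^a$ tori. For $\tau\neq0$, the restriction of $G_\tau$ to each of them is nondegenerate, and its Newton polytope is a simplex with vertices at the origin and on the axes. By Theorem \ref{known}, the total Betti number for $G_\tau$ is at most $2^a\prod D_i'$. Now (C) gives the bound at $\tau=0$.
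\end{proof}

\begin{proposition}\label{coh}
Let $Y\neq\T^n$ be a flat of rank $r$.

(i) We have $H^j_c(Y,\cL_F)=0$ for $j>n$. For a flat $Y'\subset Y$, the Frobenius module $H^n_c(Y',\cL_F)$ is a quotient of $H^n_c(Y,\cL_F)$.

(ii) For $0\leq i\leq n$, we have $\dim H_c^{n-i}(Y,\cL_F)\leq Cr\,d^{\,i-1/n}$.
\end{proposition}

\begin{proof}
(i) Regard $\cP_e$ as an affine space with universal point $h$. Let $\pi:\T^n\times\cP_e\to\cP_e$ be the projection, and put $\cH=R^n\pi_!\cL_{F+t^wh}$. Up to a shift, this is the restriction of the GKZ hypergeometric sheaf to an affine subspace. Every $F+t^wh$ is nondegenerate. So the other direct images vanish, and all stalks of $\cH$ have dimension $\mu$.

Let $\iota$ be the inclusion of a dense open set on which $\cH$ is lisse. Applying (C) to curves meeting this set, we see that $\cH\to\iota_*\iota^*\cH$ is injective. Comparing dimensions of stalks shows that all local monodromy groups act trivially and that this map is an isomorphism. Thus $\cH$ is lisse.

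Put $s=\dim I_e(Y)$. By (A), we have
$$H^j_c(Y,\cL_F)\cong H_c^{2s+j-n}(I_e(Y),\cH)(s).$$
This vanishes for $j>n$. For $j=n$, it is the space of coinvariants of the stalk $\cH_0$ under the geometric fundamental group of $I_e(Y)$. Since $I_e(Y)\subset I_e(Y')$, the second assertion follows.

(ii) Assume $Y\neq\emptyset$, and put $\delta=\dim Y\leq n-1$. We may assume $n-i\leq2\delta$. Then $n'=\min(n,\delta+i)$ is positive. By (B), it suffices to bound the total Betti number on $Y\cap H$, where $H\subset\A^n_{\bar k}$ is a general affine subspace of dimension $n'$.

By Lemma \ref{hilbert}, there is a polynomial $v$ on $H$ of degree $a$, with $1\leq a\leq Cr^{1/n}$, which vanishes on $Y\cap H$. Choose affine coordinates $y_1,\ldots,y_{n'}$ on $H$ in which $v$ is monic of degree $a$ in $y_{n'}$. Let $t=\lambda(y)$ be the inclusion of $H$. Write $F=t^{-w'}G(t)$, where the monomial $t^{w'}$ and the polynomial $G$ have degree $O(d)$. Then $Y\cap H$ is identified with the set of $(y,u,t)\in\A^{n'+1}\times\T^n$ such that
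$$v(y)=0,\qquad t=\lambda(y),\qquad u\,\lambda(y)^{w'}=1,\qquad h(\lambda(y))=0\quad(h\in I_e(Y)),$$
and $F=u\,G(\lambda(y))$ on this set.

Reduce the other polynomials in $y$ modulo $v$. All degrees are then $O(d)$ in $y_1,\ldots,y_{n'-1}$, at most $a$ in $y_{n'}$, and at most one in the remaining variables. Lemma \ref{betti} gives the bound $Cr^{1/n}d^{\,\delta+i-1}$. As $r\geq cd^\delta$, this is at most $Cr\,d^{\,i-1+\delta/n}\leq Cr\,d^{\,i-1/n}$.
\end{proof}

For a set $Z$ of closed points, let $S_Z(j)$ be the part of the sum (\ref{S}) with $x\in Z$. For a flat $Y\neq\T^n$, let $\cE(Y)$ be the multiset of eigenvalues of absolute value $1$ of $q^{-n/2}\mathrm{Frob}$ on $H^n_c(Y,\cL_F)$. It depends only on $F|_Y$. By Proposition \ref{coh}, we have $\cE(Y')\subset\cE(Y)$ for $Y'\subset Y$.

\begin{corollary}\label{traces}
Let $r\geq e$, and let $Y\neq\T^n$ be a flat of rank at most $r$. Then $\#\cE(Y)\leq Crd^{-1/n}$, and for every $j\geq1$ we have:

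(i) $\displaystyle\Big|S_Y(j)-(-1)^n\sum_{\alpha\in\cE(Y)}\alpha^j\Big|\leq Crd^{-1/n}\sum_{i=1}^n(dq^{-j/2})^i$;

(ii) $|S_Y(j)|\leq Crd^{-\beta}$;

(iii) $|S_{Y\setminus Y'}(j)|\leq Crd^{-\beta}q^{-\beta j}$ for every flat $Y'\subset Y$ with $\cE(Y')=\cE(Y)$.
\end{corollary}

\begin{proof}
By \cite[3.3.1]{D}, the weights of $H_c^{n-i}(Y,\cL_F)$ are integers at most $n-i$. So the first assertion and (i) follow from Proposition \ref{coh} and the trace formula.

Put $Q=q^j$ and $x=d/\sqrt Q$. If $x\leq d^{4\beta}$, then $x^i\leq d^{4n\beta}x^{4\beta}$ for $1\leq i\leq n$. The right side of (i) is then at most $Crd^{-1/(2n)}Q^{-2\beta}$, which gives (ii) and (iii).

If $x>d^{4\beta}$, then $Q\leq d^2$, and we estimate trivially. By Lemma \ref{hilbert},
$$\#Y(\F_Q)\leq\min(Q^n,Cr)+Cr(Q/d)^n\leq Cr^{2/3}Q^{n/3}+Cr(Q/d)^n.$$
So the sums in (ii) and (iii) are at most $Cr^{2/3}Q^{-n/6}+Crx^{-n}\leq Crd^{-\beta}Q^{-\beta}$.
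\end{proof}

\section{Special flats}

A flat may have $\cE(Y)\neq\emptyset$ only because it contains a much smaller flat with this property. The next definition isolates the smallest flat that is responsible.

Let $Y\neq\T^n$ be a flat. We say that a flat $Y_0\subset Y$ \emph{carries} $Y$ if
$$\cE(V)=\cE(V\cap Y_0)\quad\hbox{for all flats }V\subset Y.$$
The flat $Y$ carries itself, and an intersection of flats carrying $Y$ again carries $Y$. Let $\car(Y)$ be the smallest flat carrying $Y$. It depends only on $F|_Y$. We call $Y$ \emph{special} if $\car(Y)=Y$.

The following is an instance of Rota's theorem on closure operators \cite{R}.

\begin{lemma}\label{rota}
Fix $F$. Let $\Theta$ be a function on the flats $V\subset Y$ such that $\Theta(V)$ depends only on $\car(V)$. Then $\Theta^\circ(V)=0$ unless $V$ is special.
\end{lemma}

\begin{proof}
If $V'\subset V$, then $\car(V)\cap V'$ carries $V'$, so $\car(V')\subset\car(V)$. Also $\car(\car(V))$ carries $V$, so it equals $\car(V)$.

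Suppose $V$ is not special. By induction, a flat $V'\subsetneq V$ with $\Theta^\circ(V')\neq0$ is special, and hence lies in $\car(V)$. Therefore $\Theta^\circ(V)=\Theta(V)-\Theta(\car(V))=0$.
\end{proof}

We need Tur\'an's first main theorem (\cite[Chapter 5, Theorem 1]{M}) in the following form. If $\gamma_1,\ldots,\gamma_a$ have absolute value $1$, where $a\geq1$, and $M\geq0$ is an integer, then
\begin{equation}\label{turan}
\max_{M<j\leq M+a}|\gamma_1^j+\cdots+\gamma_a^j|\geq\Big(\frac a{6(M+a)}\Big)^a.
\end{equation}

\begin{proposition}\label{rare}
A flat $Y\neq\T^n$ is special with probability at most $q^{-Kr(Y)/4}$.
\end{proposition}

\begin{proof}
For a flat $V\subset Y$ of rank $s$, let $V^*$ be the set of closed points whose span is $V$. Call $V$ \emph{large} if $s>e$ and
$$|S_{V^*}(j)|\geq q^{-2s}\quad\hbox{for some }j\hbox{ with }Ks<j\leq(K+1)s.$$
This event depends only on $F|_V$, and a large flat is principal.

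\emph{Step 1. If a flat $Y_0\subset Y$ does not carry $Y$, then some large flat $V\subset Y$ is not contained in $Y_0$.}

Take $V\subset Y$ minimal with $\cE(V)\neq\cE(V\cap Y_0)$. Then $V\not\subset Y_0$. Moreover $V$ has positive dimension, so its rank $s$ exceeds $e$. Let $\gamma_1,\ldots,\gamma_a$ be the elements of the multiset difference $\cE(V)\setminus\cE(V\cap Y_0)$. We have $1\leq a\leq Csd^{-1/n}$.

The function $\Theta(V')=S_{V'\setminus Y_0}(j)$ has $\Theta^\circ(V)=S_{V^*}(j)$. By Corollary \ref{traces} (i) and the minimality of $V$, we have $\Theta(V')=O(sd^nq^{-j/2})$ for $V'\subsetneq V$, while $\Theta(V)$ equals $(-1)^n\sum\gamma_i^j$ up to the same error. The bound for the M\"obius function used in (\ref{mobius}) gives, for $j>Ks$,
$$\Big|S_{V^*}(j)-(-1)^n\sum_i\gamma_i^j\Big|\leq Csd^nq^{C_1s-Ks/2}\leq q^{-3s}.$$
Apply (\ref{turan}) with $M=Ks$. Since $a/s\leq Cd^{-1/n}$, its right side is at least $2^{-s}$ for large $d$. Hence $V$ is large.

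\emph{Step 2. Let $V\not\subset Y_0$ be flats in $Y$. After conditioning on $Y_0$, the flat $V$ is large with probability at most $q^{-Kr(V)/2}$.}

We may assume $s=r(V)>e$. Let $Ks<j\leq(K+1)s$ and $Q=q^j$. Two distinct points $x,y\in V^*$ of degree $j$ lie outside $Y_0$, and $r(\{x,y\})=s>2j/\sigma$. By Lemma \ref{relation}, the conditional mean of $\xi_x\bar\xi_y$ is zero. Since $\#V(\F_Q)\leq eQ^{n-1}$, the points of degree $j$ contribute at most $(je/Q)^{1/2}$ to the conditional $L^2$ norm of $S_{V^*}(j)$. The points of smaller degree contribute at most $jeQ^{-1/2}$, by the trivial estimate. Chebyshev's inequality and a sum over $j$ bound the probability by $Cs^5q^{4s-Ks}\leq q^{-Ks/2}$.

\emph{Step 3.} Suppose $Y$ is special. Starting from $Y_0=\emptyset$ and applying Step 1 repeatedly, we obtain an admissible sequence of large flats $V_1,\ldots,V_l$ whose union spans $Y$.

For a given such sequence, apply Step 2 successively, conditioning on the span of the preceding terms. All its terms are large with probability at most $q^{-K\sum r(V_i)/2}\leq q^{-Kr(Y)/2}$. There are at most $q^{C_1r(Y)}$ sequences by Lemma \ref{count}, and $C_1\leq K/4$.
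\end{proof}

\section{Proof of Theorem \ref{master}}

Write $\|\cdot\|_m$ for the $L^m$ norm with respect to the $\zeta_x$. Hoeffding's inequality gives
\begin{equation}\label{hoeff}
\Big\|\sum_xX_x\Big\|_m\leq C\Big(m\sum_x\sup|X_x|^2\Big)^{1/2}
\end{equation}
for independent variables $X_x$ of mean zero.

Expand $\Pi=\Lambda_1\cdots\Lambda_m$ using (\ref{S}), without collecting terms. Each term is a constant times
$$\xi_{x_1}^{\pm l_1}\cdots\xi_{x_m}^{\pm l_m}=\prod_x\xi_x^{m_x},\qquad\sum_il_i\deg x_i\leq\epsilon\mu.$$
Its \emph{support} is the set $Z$ of those $x$ with $p\nmid m_x$. As a function of $g$, the term is a constant times
$$\psi\Big(\sum_{x\in Z}\Tr_{k(x)/k}(m_xx^wg(x))\Big).$$
For a flat $Y$, let $\Pi_Y$ be the sum of the terms with $\langle Z\rangle=Y$. Then $\Pi_\emptyset=\tE\tilde\Pi$. By Lemma \ref{relation} with $V=\emptyset$, a nonempty flat can have $\E\Pi_Y\neq0$ only if
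$$e<r(Y)\leq\epsilon\mu/\sigma.$$
Fix such a flat $Y$, and put $r=r(Y)$. We have $Y\neq\T^n$ by the choice of $\epsilon$. Set
$$\Omega_r=\big((r+m)d^{-\beta/2}\big)^m.$$

For a flat $Y_0\subset Y$, define the \emph{weight} of a term relative to $Y_0$ to be
$$b=\sum_{i:\ x_i\in Y\setminus Y_0}l_i\deg x_i.$$
Let $\Pi_Y(Y_0,u)$ be the polynomial in $u$ obtained by multiplying each term of $\Pi_Y$ by $u^b$.

\begin{lemma}\label{disc}
For every $F$, we have $|\Pi_Y(Y_0,u)|\leq q^{C_1r}\Omega_r$ in each of the following cases:

(i) $Y_0$ is arbitrary and $|u|=1$;

(ii) $Y_0=\car(Y)$ and $|u|=q^\beta$.
\end{lemma}

\begin{proof}
Let $V\subset Y$ be a flat. Put $A=Y\setminus(V\cup Y_0)$, and let $B$ be the complement of $V\cup A$ in $\T^n$. In each $\Lambda_i$, replace $S(j)$ by
\begin{equation}\label{hybrid}
S_{V\cap Y_0}(j)+u^jS_{V\setminus Y_0}(j)+u^j\tilde S_A(j)+\tilde S_B(j).
\end{equation}
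Replace $\overline{S(j)}$ by the same expression with the four sums conjugated and $u$ unchanged. Call the result $\Lambda_i^V$.

Averaging over the $\zeta_x$ kills exactly the terms whose support is not contained in $V$. So $\Theta(V)=\tE(\Lambda_1^V\cdots\Lambda_m^V)$ is the sum of the terms of $\Pi$ with $Z\subset V$, each multiplied by $u^b$. It follows that $\Theta^\circ(Y)=\Pi_Y(Y_0,u)$. By (\ref{mobius}) and H\"older's inequality, it suffices to show that
\begin{equation}\label{norm}
\|\Lambda_i^V\|_m\leq(r+m)d^{-\beta/2}.
\end{equation}

The first two terms of (\ref{hybrid}) are at most $Crd^{-\beta}$ by Corollary \ref{traces}. In case (ii) we use here that $\cE(V)=\cE(V\cap Y_0)$. They contribute at most $Crd^{-\beta}\log d$ to $\Lambda_i^V$.

For the last two terms, use the bounds $\#B(\F_Q)\leq Q^n$ and
$$\#A(\F_Q)\leq Q^n\min(1,e/Q)\leq e^{2\beta}Q^{n-2\beta},$$
valid for every power $Q$ of $q$. The points of degree less than $j$ contribute at most $Cd^{2\beta}$ to these terms. The contributions of the points of degree exactly $j$, for all $j$ together, are independent of mean zero. By (\ref{hoeff}), they contribute at most $Cd^\beta(m\log d)^{1/2}$ to the norm. Thus
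$$\|\Lambda_i^V\|_m\leq C\big(rd^{-\beta}+d^{2\beta}+d^\beta\sqrt m\big)\log d.$$
Finally, $d^\beta\sqrt m\leq md^{-\beta}+d^{3\beta}$, and $d^{3\beta}\leq Crd^{-\beta}$ because $r>e$. This proves (\ref{norm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
Let $\Xi(Y_0)$ be the sum of the terms of $\Pi_Y$ of weight at most $Kr$ relative to $Y_0$. By Lemma \ref{disc} and Cauchy's estimate,
\begin{equation}\label{cauchy}
|\Xi(Y_0)|\leq(Kr+1)q^{C_1r}\Omega_r,\qquad|\Pi_Y-\Xi(\car(Y))|\leq Cq^{(C_1-\beta K)r}\Omega_r.
\end{equation}
For flats $V\subset Y$, put $\Theta(V)=\Xi(\car(V))$. Then $\Xi(\car(Y))=\sum_{V\subset Y}\Theta^\circ(V)$.

\emph{Case 1. $r(V)\leq r/2$.} Condition on $V$. For each flat $V'\subset V$, this determines $Y_0=\car(V')$, which lies in $V$. The support $Z$ of a term of $\Xi(Y_0)$ spans $Y$. Hence
$$r(Z\setminus V)\geq r/2>Kr/\sigma\geq\deg(Z\setminus V)/\sigma.$$
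By Lemma \ref{relation}, the term has conditional mean zero. So $\E\Theta(V')=0$ for all $V'\subset V$, and therefore $\E\Theta^\circ(V)=0$.

\emph{Case 2. $r(V)>r/2$.} By Lemma \ref{rota} and Proposition \ref{rare}, we have $\Theta^\circ(V)=0$ outside an event of probability at most $q^{-Kr/8}$. So (\ref{mobius}) and (\ref{cauchy}) give
$$|\E\Theta^\circ(V)|\leq(Kr+1)q^{(2C_1-K/8)r}\Omega_r.$$

There are at most $q^{C_1r}$ choices for each of $V$ and $Y$. Since $\beta\leq1/8$, we obtain
$$\sum_{r(Y)=r}|\E\Pi_Y|\leq Cr\,q^{(4C_1-\beta K)r}\Omega_r\leq q^{-4r}\Omega_r.$$
Now $\Omega_r\leq\exp(r)(md^{-\beta/2})^m\leq q^{2r}(md^{-\beta/2})^m$. Summing over $r>e$ gives
$$|\E\Pi-\tE\tilde\Pi|\leq q^{-e}(md^{-\beta/2})^m,$$
which proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{moments} and \ref{asymp}}

In this section $p$ is odd, $F$ ranges over $f+W$, and constants may also depend on the exponents $\kappa$, $\kappa_a$. Put $L=\log\mu$ and $\eta=(-1)^{n+1}$. We begin with a polynomial version of the inequality of Soundararajan \cite{So}, and a companion lower bound. For $0\leq x\leq1$, set
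$$w^+(x)=(1-x)\exp(-x),\qquad w^-(x)=(1-x)(1+4x)\exp(-5x).$$
Both functions take values in $[0,1]$ and are $1-O(x)$.

\begin{lemma}\label{sound}
For an integer $J\geq50$ and $|z|=1$, we have
\begin{align*}
\log|P_F(z)|&\leq\eta\,\re\sum_{j\leq J}w^+(j/J)\frac{S(j)z^j}j+\frac\mu J,\\
\log|P_F(\exp(-5/J)z)|&\geq\eta\,\re\sum_{j\leq J}w^-(j/J)\frac{S(j)z^j}j-\frac{2\mu}J.
\end{align*}
\end{lemma}

\begin{proof}
For $|\alpha|<1$, a comparison of coefficients gives
$$\log(1-\alpha)+\sum_{j\leq J}\Big(1-\frac jJ\Big)\frac{\alpha^j}j=-\frac1J\,\frac\alpha{1-\alpha}+\frac1J\int_0^1\frac{\alpha^{J+1}y^J}{(1-y\alpha)^2}\,dy.$$
Put $\varpi=(1-|\alpha|^2)/|1-\alpha|^2$. The first term on the right has real part $(1-\varpi)/(2J)$. We have
\begin{equation}\label{radial}
|1-y\alpha|^2\geq y|1-\alpha|^2\qquad(0\leq y\leq1,\ |\alpha|\leq1).
\end{equation}
So the second term has absolute value at most $|\alpha|^J/(J^2|1-\alpha|^2)$. When $|\alpha|\leq\exp(-1/J)$ this is at most $\varpi/(2J)$, and the real part of the left side lies between $-\varpi/J$ and $1/(2J)$.

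Apply the upper bound to $\alpha=\exp(-1/J)\alpha_iz$, use (\ref{radial}) with $y=\exp(-1/J)$, and sum over $i$. This gives the first inequality.

If $|\alpha|\leq\exp(-5/J)$, then $J(1-|\alpha|^2)\geq8$, and so
$$1+2\,\re\sum_{j\leq J}\Big(1-\frac jJ\Big)\alpha^j=\varpi-2\,\re\frac{\alpha(1-\alpha^J)}{J(1-\alpha)^2}\geq\frac\varpi2.$$
Inserting this in the lower bound gives the second inequality.
\end{proof}

For a real form $\Lambda=\re\sum_{j\leq J}a_jS(j)/j$ with $|a_j|\leq1$, put $v(\Lambda)=\frac12\sum|a_j|^2/j$. Let $\Lambda'$ be obtained from $\tilde\Lambda$ by keeping, for each $j>\sqrt\mu$, only the points of degree exactly $j$ in $\tilde S(j)$.

\begin{lemma}\label{model}
(i) Both $\|\tilde\Lambda\|_m$ and $\|\Lambda'\|_m$ are at most $C\sqrt{m(v(\Lambda)+1)}$.

(ii) We have $\log\tE\exp(s\Lambda')=s^2v(\Lambda)/2+O(1)$, uniformly for real $s$ in a bounded set.

(iii) If $m\leq L^9$ and the lengths of the real forms $\Lambda_1,\ldots,\Lambda_m$ have sum at most $\epsilon\mu$, then
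$$\E(\Lambda_1\cdots\Lambda_m)=\tE(\Lambda_1'\cdots\Lambda_m')+O\big(\exp(-c\sqrt d)\big).$$
\end{lemma}

\begin{proof}
Put $N_x=q^{n\deg x}$. Each of $\tilde\Lambda$ and $\Lambda'$ is a sum of independent variables
$$X_x=\re(a_{\deg x}\tilde\xi_x)N_x^{-1/2}+O(N_x^{-1}).$$
Since $p$ is odd, $\tilde\xi_x$ and $\tilde\xi_x^2$ have mean zero. Hence
$$\tE X_x=O(N_x^{-3/2}),\qquad\tE X_x^2=\frac{|a_{\deg x}|^2}{2N_x}+O(N_x^{-3/2}).$$
We also have $\sum_{\deg x=j}N_x^{-1}=1/j+O(q^{-j/2})$. Now (i) follows from (\ref{hoeff}), and (ii) from the Taylor expansion of each $\tE\exp(sX_x)$.

In $\tilde S(j)$, the points of degree $j/2$ contribute at most $C\sqrt{mj}\,q^{-j/4}$ to the $L^m$ norm, by (\ref{hoeff}). The points of smaller degree contribute at most $2q^{-j/6}$. So $\|\tilde\Lambda-\Lambda'\|_m\leq C\sqrt m\,q^{-\sqrt\mu/6}$. Assertion (iii) follows from this estimate, Theorem \ref{master}, part (i) and H\"older's inequality.
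\end{proof}

The next proposition uses the full range of $m$ in Theorem \ref{master}.

\begin{proposition}\label{tail}
For $|z|=1$ and $V\geq L^2$, the probability that $\log|P_F(z)|\geq V$ is at most $\exp(-cV\log V)$.
\end{proposition}

\begin{proof}
We may assume $V\leq\mu$, since $|P_F(z)|\leq2^\mu$. Take $J=\lceil50\mu/V\rceil$ and $m=2\lfloor\epsilon V/102\rfloor$, so that $mJ\leq\epsilon\mu$. On the event in question, the form $\Lambda$ in the first inequality of Lemma \ref{sound} is at least $V/2$. By Theorem \ref{master} and Lemma \ref{model} (i), the probability is at most
$$(2/V)^m\big((CmL)^{m/2}+(md^{-c})^m\big)\leq(CV^{-1/4})^m+d^{-cm}.$$
As $V\leq\mu\ll d^n$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Put
$$s=2\sum_a\kappa_a,\qquad a_j=\frac{2\eta}s\sum_b\kappa_bz_b^j,\qquad X=\prod_a|P_F(z_a)|^{2\kappa_a},\qquad M=\exp\Big(\frac{s^2}4\sum_{j\leq\mu}\frac{|a_j|^2}j\Big).$$
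For $|z|=1$ we have $\re\sum_{j\leq\mu}z^j/j=\log\min(\mu,|1-z|^{-1})+O(1)$. So $M$ is comparable to the right side of (ii).

Let $R$ be a large constant, and let $I$ be the least integer with $2^IR\geq L^8$. For $0\leq i\leq I$, put
$$R_i=2^{I-i}R,\quad J_i=\lfloor\mu/R_i\rfloor,\quad B_i=R_i^{3/4},\quad N_i=2\lceil5sB_i\rceil,\quad m_i=2\lfloor\epsilon R_i/4\rfloor.$$
For $R$ large we have $\sum_iN_iJ_i\leq\epsilon\mu/2$ and $2J_i\leq m_iJ_i\leq\epsilon\mu/2$. The \emph{$i$-th block} is the range $J_{i-1}<j\leq J_i$, where $J_{-1}=0$. A real form supported on the $i$-th block has $v\leq1$ if $i\geq1$, and $v\leq L$ if $i=0$. Since $J_0>\sqrt\mu$, the variables $\Lambda'$ belonging to different blocks are independent.

Let $T_i(y)=\sum_{h\leq N_i}y^h/h!$. This polynomial is positive on $\mathbb R$ because $N_i$ is even, and
\begin{equation}\label{taylor}
T_i(sy)=\big(1+O(\exp(-N_i))\big)\exp(sy)\qquad(|y|\leq B_i).
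\end{equation}
For $\Lambda$ supported on the $i$-th block, applying Lemma \ref{model} (i) to the tail of the exponential series gives
\begin{equation}\label{taylor2}
\|T_i(s\Lambda')-\exp(s\Lambda')\|_2\leq\exp(-N_i).
\end{equation}
By Lemma \ref{model} (ii), it follows that $\tE T_i(s\Lambda')=(1+O(\exp(-N_i)))\tE\exp(s\Lambda')$.

Every polynomial in forms used below has degree at most $L^9$ and coefficients of total size $\exp(O(L^8))$, and each of its monomials has total length at most $\epsilon\mu$. By Lemma \ref{model} (iii), we may compute its mean using the $\Lambda'$, with error $o(1)$.

\emph{The upper bound.} For $i\leq l\leq I$, let $\Lambda_{i,l}$ be the part of $\re\sum_{j\leq J_l}w^+(j/J_l)a_jS(j)/j$ in the $i$-th block. Say that $i$ is \emph{bad} if $|\Lambda_{i,l}|>B_i$ for some $l\geq i$. The indicator function of this event is at most
$$U_i=\sum_{l\geq i}(\Lambda_{i,l}/B_i)^{m_i}.$$
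Lemma \ref{model} gives
$$\E U_0\leq\exp(-L^7),\qquad\tE U_i'\leq R_i(CR_i^{-1/2})^{m_i/2}\quad(i\geq1).$$
By Proposition \ref{tail} and H\"older's inequality, $\E X^2\leq\exp(CL^2)$. So by the Cauchy--Schwarz inequality, the event that $0$ is bad contributes $o(1)$ to $\E X$.

Outside this event, let $l\leq I$ be largest such that none of $0,\ldots,l$ is bad. Put $U_{I+1}=1$. By Lemma \ref{sound} with $J=J_l$, and by (\ref{taylor}),
$$X\leq C\exp(2sR_l)\,U_{l+1}\prod_{i\leq l}T_i(s\Lambda_{i,l}).$$
The right side is nonnegative for every $F$. By the independence of the blocks and Lemma \ref{model} (ii), its mean is at most $CM\exp(2sR_l)\,\tE U_{l+1}'$, up to errors whose sum over $l$ is $o(1)$. Therefore
$$\E X\ll M\Big(\exp(2sR)+\sum_{i=1}^I\exp(4sR_i)\,R_i\,(CR_i^{-1/2})^{m_i/2}\Big)\ll M.$$
This proves (ii), and hence the upper bound in (i).

\emph{The lower bound.} Take $\nu=1$ and $z_1=z$, so that $s=2\kappa$. Put $\rho=\exp(-5/J_I)$. Let $\Lambda_i$ be the part of $\re\sum_{j\leq J_I}w^-(j/J_I)a_jS(j)/j$ in the $i$-th block, and put $v_i=v(\Lambda_i)$. By Lemma \ref{sound} and (\ref{taylor}), there is $c_R>0$ such that
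\begin{equation}\label{lower}
|P_F(\rho z)|^{2\kappa}\geq c_R\Big(1-\sum_i\frac{\Lambda_i^2}{B_i^2}\Big)\prod_iT_i(s\Lambda_i).
\end{equation}
Indeed, if the right side is positive, then $|\Lambda_i|\leq B_i$ for all $i$.

Apply the inequality $y^2\leq\exp(y)+\exp(-y)$ with $y=\Lambda_i'/(v_i+1)$. Together with Lemma \ref{model} and (\ref{taylor2}), it gives
$$\tE\big(\Lambda_i'^{\,2}\,T_i(s\Lambda_i')\big)\leq C(v_i+1)^2\,\tE T_i(s\Lambda_i'),$$
with $C$ independent of $R$. For large $R$ and $d$, we have $C\sum_i(v_i+1)^2/B_i^2\leq1/2$. Taking the mean of (\ref{lower}) therefore gives
$$\E|P_F(\rho z)|^{2\kappa}\gg\tE\exp\Big(s\sum_i\Lambda_i'\Big)\gg\exp\Big(\kappa^2\sum_{j\leq J_I}\frac{w^-(j/J_I)^2}j\Big)\gg\mu^{\kappa^2}.$$
The function $|P_F|^{2\kappa}$ is subharmonic, so its mean on the unit circle is at least its mean on the circle of radius $\rho$. This completes the proof of (i).
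\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Write $P_F(z)^\kappa=\sum_hc_hz^h$, and define $\tilde c_h$ by the formal product (\ref{euler}).

Each factor in the definition of $A(\rho)$ is comparable to $1$ and equals $1+\kappa^2\rho^{2\deg x}N_x^{-1}+O(N_x^{-3/2})$. So $A(\rho)\asymp(1-\rho)^{-\kappa^2}$, and the upper bound also holds for the partial products over $\deg x\leq J$. Apply Parseval's identity to these partial products and let $J\to\infty$, controlling the tails by the bound at $\sqrt\rho$. We get $A(\rho)=\sum_h\rho^{2h}\,\tE|\tilde c_h|^2$.

For $h\geq1$, expand $P_F^\kappa=\exp(\eta\kappa\sum_jS(j)z^j/j)$ and divide the range of $j$ dyadically. This gives
$$c_h=\sum_{m\geq1}\frac{(\eta\kappa)^m}{m!}\sum_{H_1,\ldots,H_m}\int z^{-h}\prod_{i=1}^m\Big(\sum_{H_i/2<j\leq H_i}\frac{S(j)z^j}j\Big)d^\times z,$$
where the $H_i$ are powers of $2$ with $\sum H_i\leq2h$. Suppose $h\leq\epsilon\mu/4$. Then there are at most $(CL)^m$ such tuples, and Theorem \ref{master} applies to every product occurring in $|c_h|^2$. Hence
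$$\big|\E|c_h|^2-\tE|\tilde c_h|^2\big|\leq q^{-cd}\sum_{m\geq2}\frac{(C\kappa L)^m}{m!}(md^{-c})^m\leq q^{-cd}.$$
The sum of these errors over $h\leq\epsilon\mu/4$ is $O(q^{-cd/2})$.

By Theorem \ref{moments}, the terms with $h>\epsilon\mu/4$ contribute $O(\rho^{\epsilon\mu/2}\mu^{\kappa^2})$ to $\sum_h\rho^{2h}\,\E|c_h|^2$. Their contribution to $A(\rho)$ is at most $\rho^{\epsilon\mu/4}A(\sqrt\rho)\ll\rho^{\epsilon\mu/4}\mu^{\kappa^2}$. The theorem follows.
\end{proof}

\end{document}
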